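\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}_{\epsilon}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\wts}{\mathbf{w}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Attach}{\mathsf{Attach}}

\begin{document}

\title{Approximate Shallow-Light Trees in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
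Khuller, Raghavachari and Young (SODA 1993) proved that every rooted weighted graph has a spanning tree that preserves distances from the root up to a factor of $1+\eps$ and weighs at most $1+2/\eps$ times a minimum spanning tree. The tradeoff is tight in the worst case. On a given input, however, their tree can be $\Omega(1/\eps)$ times heavier than $\opt$, the minimum weight of a spanning tree with root-stretch $1+\eps$. Le, Solomon, Than, T\'oth and Zhang (2025) asked for a better approximation. For points in the Euclidean plane they achieved root-stretch $1+O(\eps\log\frac1\eps)$ and weight $O(\log^2\frac1\eps)\cdot\opt$.

We give a randomized polynomial-time algorithm that achieves root-stretch $1+O(\eps\log\frac1\eps)$ and weight $O(1)\cdot\opt$ in \emph{every} weighted undirected graph. The loss in stretch is nearly the smallest possible: unless NP has subexponential-time algorithms, a constant weight ratio cannot be achieved with root-stretch $1+o(\eps\log\frac1\eps/\log\log\frac1\eps)$.

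Our algorithm adapts the iterative pruning technique that the same authors developed for light spanners in planar graphs. Distance from the root takes over the role of the planar embedding. The main new ingredient is a rule that allows attachments to a path only where an equally long replacement is likely to exist. Under this rule, increasingly heavy layers of paths can be pruned to constant total weight ratio.
\end{abstract}

\section{Introduction}

Let $G=(V,E,\wts)$ be a connected undirected graph on $n$ vertices with positive edge weights and a root $s$. A spanning tree $T$ has \emph{root-stretch} $t$ if $\dist_T(s,v)\le t\cdot\dist_G(s,v)$ for all $v\in V$. A shortest-path tree has root-stretch $1$ but can be heavy, and a minimum spanning tree $\mst$ can have large root-stretch. \emph{Shallow-light trees}, introduced by Awerbuch, Baratz and Peleg~\cite{ABP90,ABP92} and by Khuller, Raghavachari and Young~\cite{KRY95}, do well in both respects: root-stretch $1+\eps$ can always be achieved with weight at most $(1+2/\eps)\,\wts(\mst)$. This is tight for series-parallel graphs~\cite{KRY95}. In the Euclidean plane the constant $2$ can be lowered~\cite{LST26}, but the order $1/\eps$ cannot~\cite{ES15}.

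These bounds describe the worst input. For the input at hand, the right benchmark is $\opt$, the minimum weight of a spanning tree of root-stretch $1+\eps$. Computing $\opt$ is NP-hard~\cite{KRY95}. The classical constructions approximate it within $O(1/\eps)$, and they do lose a factor of $\Omega(1/\eps)$ on some planar point sets~\cite{LST25b}.

Le, Solomon, Than, T\'oth and Zhang~\cite{LST25b} raised the problem of improving on this ratio, which was open for every graph family. They gave a bicriteria algorithm for the Euclidean plane, with root-stretch $1+O(\eps\log\frac1\eps)$ and weight $O(\log^2\frac1\eps)\cdot\opt$. In higher constant dimension their ratio is $O(\log^3\frac1\eps)$. The algorithm computes hitting sets for pieces of ellipses, and so it depends on the geometry.

For general graphs, the closest results concern length-constrained network design. The algorithm of Chimani and Spoerhase~\cite{CS15} allows a separate distance bound for each vertex, which it violates only slightly. It therefore applies to our problem, but its ratio is $O(n^{\gamma})$ for a constant $\gamma>0$. Marathe et al.~\cite{MRS98} obtain ratio $O(\log n)$ for a single diameter bound, while multiplying that entire bound by $O(\log n)$. In planar graphs, polylogarithmic ratios are possible with a small violation of the length bound~\cite{HH25,HHJK26}. To our knowledge, no ratio independent of both $n$ and $\eps$ was known even in the Euclidean plane, and even if $\eps$ may be multiplied by a polylogarithmic factor. We study the problem of~\cite{LST25b} in the following strong form.

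\begin{question}\label{ques:main}
What is the smallest $K$ for which a polynomial-time algorithm can find, in every weighted graph, a spanning tree of root-stretch $1+K\eps$ and weight $O(1)\cdot\opt$?
\end{question}

The classical constructions give $K=O(1/\eps)$. We determine the answer up to a doubly logarithmic factor.

\subsection{Our Main Contribution: Approximate Shallow-Light Trees}

Throughout the paper, $M=\min\{n,1/\eps\}$.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a connected undirected graph with positive integer weights, a root $s$ and $\eps\in(0,\frac12]$, returns a spanning tree whose root-stretch is always $1+O(\eps\log M)$ and whose expected weight is $O(1)\cdot\opt$.
\end{theorem}

Both hidden constants are absolute. The lightest of several independent runs satisfies the weight bound with high probability. For Euclidean point sets (after rounding distances), Theorem~\ref{thm:main} replaces the ratios $O(\log^2\frac1\eps)$ and $O(\log^3\frac1\eps)$ of~\cite{LST25b} by a constant, with the same root-stretch and in any dimension. The algorithm of~\cite{LST25b} runs in near-linear time and also has a version with Steiner points. Ours solves a linear program and concerns spanning trees only.

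Our starting point is the \emph{iterative planar pruning} technique of Le et al.~\cite{LST25a} for light spanners in planar graphs, which builds on their work on Euclidean spanners~\cite{LST24}. We take three ideas from~\cite{LST25a}.
\begin{enumerate}[(i)]
\item Parts of a solution at many different scales can \emph{hang} on one nearly shortest path, and paths of total weight $O(1)$ times the optimum suffice for all of them.
\item Such paths can be handled by a dynamic program that counts hanging objects with multiplicity, because a nearly shortest path keeps the multiplicities small.
\item A heavy solution can be pruned against a lighter one, repeatedly, at a small cost in stretch per round.
\end{enumerate}
The argument in~\cite{LST25a} needs planarity for (i). For (iii) it needs the current solution to be a spanner, which supplies a short connection between \emph{any} two vertices. We have neither property, and Section~\ref{sec:overview} explains what replaces them. We also use repeatedly that the vertices of a solution must themselves be served by the optimum. This is the principle behind the recursive covering algorithm of Panigrahy and Vishwanathan~\cite{PV98} for asymmetric $k$-center.

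\subsection{Hardness of Shallow-Light Trees}

In general graphs, the factor $\log M$ in Theorem~\ref{thm:main} cannot be reduced by much.

\begin{theorem}\label{thm:lower}
Fix a constant $\alpha\ge1$, and consider the task of finding a spanning tree of root-stretch $1+K\eps$ and weight at most $\alpha\cdot\opt$.
\begin{enumerate}[(1)]
\item The task is NP-hard for every constant $K\ge1$.
\item If it can be solved in randomized polynomial time for some $K=o(\log M/\log\log M)$, then $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{BPTIME}(2^{N^\gamma})$, where $N$ denotes the input length.
\end{enumerate}
Both statements hold for instances with $n\le1/\eps\le n^3$.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

This section gives the intuition for Theorem~\ref{thm:main}. The proofs do not rely on it.

\subsection{Hard instances}

Call $d(v)=\dist_G(s,v)$ the \emph{height} of $v$. A natural way to connect $v$ to the root is to descend in steps of doubling length, from about $d(v)/M$ up to $d(v)$. If each step makes a detour of $O(\eps\,d(v))$, the root-stretch is $1+O(\eps\log M)$. At each scale, choosing few endpoints for these steps is a hitting set problem. This is the approach of~\cite{LST25b}.

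Two things go wrong. First, suppose that the optimum is one long path with short branches, and that many nearly shortest paths run beside it. If the scales are treated separately, each of them may buy its own parallel path, and we lose a factor of $\log M$. This is the rooted analogue of the ladders in~\cite{LST25a}. Second, in a general graph the hitting set instances have no geometric structure, so solving them loses a further logarithmic factor.

\subsection{A pruning framework for rooted distances}

\paragraph{A structural property.}
A \emph{trunk} of scale $i$ is a nearly shortest path of weight $O(2^i)$ that leads away from the root. A \emph{demand} $(v,j)$ asks for a step of length $O(2^j)$ from $v$ to a trunk of scale at least $j$, and it \emph{hangs} on every trunk that offers such a step. We show that trunks of total weight $O(\opt)$ serve all demands of all scales at once.

\paragraph{Dynamic programming.}
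The dyadic intervals of heights form a laminar family. We credit a trunk for a demand of scale $j$ only when it enters a new dyadic interval of length $2^j$. This credit is additive along the trunk, and it counts each demand at most three times. A flow in the state graph of a dynamic program then gives a fractional cover of all demands, of cost $O(\opt)$.

\paragraph{Pruning.}
Sampling trunks from this cover at a constant rate gives a light solution that misses some demands. Sampling at a high rate gives a heavy solution that misses few. We would like to keep a piece of a heavy trunk only if no light trunk can replace it.

The replacement must have at least the scale of the trunk it replaces. Otherwise a route to the root could drop to small scales again and again, making a detour each time. A given vertex of a heavy trunk may, however, hang mostly on shorter trunks. We therefore allow attachments to a heavy trunk only at \emph{ports}: vertices that hang on a large mass of lighter trunks of at least the same scale. The piece of the trunk that feeds a port is pruned with probability close to one.

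The main lemma (Lemma~\ref{lem:coverage}) says that this restriction still leaves enough choices. If a demand sees many ports, we raise their sampling rate. If it does not, consider the trunk of smallest scale on which it sees a non-port. That vertex hangs on a large mass of even shorter trunks, and the demand can use these too, by making a second detour. In both cases the mass available to the demand nearly doubles.

We repeat this in layers. Layer $r$ is sampled at rate $2^{O(r^2)}$, but its pieces survive with probability $e^{-\Omega(1.5^r)}$, so the total weight converges. A demand that uses $r$ layers makes $O(2^r)$ detours. We make it jump $2^r$ scales at the same time, so that a route makes $O(\log M)$ detours in total. The jump is expensive, but it is needed with probability only $e^{-\Omega(2^r)}$.

\section{Preliminaries}

Logarithms are to base $2$, and $\dist$ stands for $\dist_G$. We assume $M\ge4$; otherwise the tree of~\cite{KRY95} or a shortest-path tree proves Theorem~\ref{thm:main}. Hence $\eps\le1/M\le1/4$. Fix a spanning tree $T^*$ of root-stretch $1+\eps$ and weight $\opt$, rooted at $s$.

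Let $d(v)=\dist(s,v)$. The \emph{slack} of an ordered pair of vertices is
\[
\sigma(a,b)=d(a)+\dist(a,b)-d(b).
\]
It is a nonnegative integer, $\sigma(s,b)=0$, and $\sigma(a,c)\le\sigma(a,b)+\sigma(b,c)$. Joining $a_1,\dots,a_m$ in order by shortest paths gives a walk of weight $d(a_m)-d(a_1)+\sum_{t<m}\sigma(a_t,a_{t+1})$. If these vertices appear in this order on the path from $s$ to $a_m$ in $T^*$, then
\begin{equation}\label{eq:slack}
\sum_{t<m}\sigma(a_t,a_{t+1})\le\dist_{T^*}(s,a_m)-d(a_m)\le\eps\,d(a_m).
\end{equation}

\begin{definition}[demand]
A \emph{demand} is a pair $(v,j)\in V\times\mathbb Z$ with $d(v)\le M2^j$. It is \emph{trivial} if $d(v)\le2^j$. A vertex $p$ \emph{$h$-reaches} the demand $(v,j)$ if
\[
0\le d(v)-d(p)\le h2^j\qquad\text{and}\qquad\sigma(p,v)\le h\eps\,d(v).
\]
\end{definition}

There are $O(n\log M)$ nontrivial demands, and $s$ $1$-reaches every trivial demand. Every demand satisfies $\eps\,d(v)\le2^j$. Together with the triangle inequality for $\sigma$, this gives the following.

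\begin{observation}\label{obs:reach}
Suppose that $p$ $h$-reaches the demand $(v,j)$.
\begin{enumerate}[(1)]
\item The pair $(p,j)$ is a demand, and $\dist(p,v)\le2h\cdot2^j$.
\item If $q$ $h'$-reaches a demand $(p,j')$ with $j'\le j$, then $q$ $(h+h')$-reaches $(v,j)$.
\end{enumerate}
\end{observation}

\section{Pruning Shallow-Light Trees}\label{sec:pruning}

The core of the algorithm connects a prescribed set of vertices to the root.

\begin{theorem}\label{thm:prune}
Given $U\subseteq V\setminus\{s\}$, one can compute in polynomial time a random subgraph $H\subseteq G$ such that
\begin{enumerate}[(1)]
\item $\dist_H(s,u)\le(1+36\,\eps\log M)\,d(u)$ for all $u\in U$, and
\item $\E[\wts(H)]=O\bigl(\opt+\sum_{u\in U}d(u)/M\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $U$ so that $\sum_{u\in U}d(u)/M\le2\wts(\mst)$ and every vertex $v$ has some $u\in U\cup\{s\}$ with $\dist_{\mst}(u,v)\le\eps\,d(v)$.

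If $M=n$, take $U=V\setminus\{s\}$. If $M=1/\eps$, use the breakpoints of~\cite{ABP92}. Follow an Euler tour of $\mst$, starting with a breakpoint at $s$. Declare a visit to $v$ a breakpoint if the tour has covered a distance of more than $\eps\,d(v)$ since the previous breakpoint. Let $U$ be the set of non-root vertices at breakpoints. Both properties hold, since the tour has length $2\wts(\mst)$.

Return a shortest-path tree of $H\cup\mst$. Its expected weight is $O(\opt)$, since $\wts(\mst)\le\opt$. For $v$ and $u$ as above we have $d(u)\le(1+\eps)d(v)$. So the distance from $s$ to $v$ in the tree is at most
\[
(1+36\,\eps\log M)(1+\eps)\,d(v)+\eps\,d(v)\le(1+46\,\eps\log M)\,d(v).\qedhere
\]
\end{proof}

We describe the algorithm for Theorem~\ref{thm:prune} in Section~\ref{ssec:alg}. Property (2) is proved in Section~\ref{ssec:weight} and property (1) in Section~\ref{ssec:stretch}.

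\subsection{Description of the Algorithm and Running Time}\label{ssec:alg}

\begin{definition}[trunk, hanging]\label{def:trunk}
A \emph{trunk} $\rho$ is a sequence $\langle p_1,\dots,p_m\rangle$ of non-root vertices, $m\ge1$, together with an integer \emph{scale} $i=i(\rho)$, such that
\begin{enumerate}[(1)]
\item $d(p_1)<d(p_2)<\dots<d(p_m)\le d(p_1)+2^i$;
\item $(p_1,i)$ is a demand;
\item $\sum_{t<l}\sigma(p_t,p_{t+1})\le3\eps\,d(p_l)$ for every $l\le m$.
\end{enumerate}
A demand $(v,j)$ \emph{hangs} on $\rho$ if $j\le i(\rho)$ and some vertex of $\rho$ $2$-reaches $(v,j)$.
\end{definition}

To \emph{add} a contiguous part of a trunk to $H$ means to add shortest paths between its consecutive vertices. For the whole trunk these paths have total weight at most
\begin{equation}\label{eq:trunk}
2^i+3\eps(M2^i+2^i)\le5\cdot2^i .
\end{equation}
The algorithm begins with the following fractional cover, which is constructed in Section~\ref{sssec:dp}.

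\begin{lemma}\label{lem:lp}
One can compute in polynomial time a set $\mathcal P$ of trunks and values $x_\rho>0$ for $\rho\in\mathcal P$, such that $\sum_\rho x_\rho2^{i(\rho)}\le12\,\opt$ and every nontrivial demand hangs on trunks of total $x$-value at least $1$.
\end{lemma}

\paragraph{Layers.}
Let $R=\ceil{\log\log M}$. For $r\ge1$ put
\[
k_r=8\,(2^r+1.5^r),\qquad b_r=2\cdot1.5^r,\qquad\text{so that}\qquad k_{r+1}=2(k_r-b_r).
\]
Let $\lambda_0=k_1$, and let $\lambda_r=k_{r+1}\sum_{r'<r}\lambda_{r'}$ for $r\ge1$. Then $\lambda_r=2^{O(r^2)}$ for $r\ge1$.

For each $\rho\in\mathcal P$ and $0\le r<R$, create a \emph{copy} $c=(\rho,r)$ in \emph{layer} $r$. It has scale $i(c)=i(\rho)$ and \emph{mass} $y_c=\lambda_rx_\rho$. Layer $0$ also contains the \emph{root copy}, whose only vertex is $s$ and whose scale and mass are infinite. The mass $y(S)$ of a set $S$ of copies is the sum of their masses.

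\begin{definition}[ports]\label{def:port}
A \emph{position} of a copy $c$ is a demand $(p,j)$ such that $p$ is a vertex of $c$ and $j\le i(c)$. We declare some positions to be \emph{ports}, by induction on the layer. In layer $0$, every position is a port. For $1\le r\le R$ and a demand $(v,j)$, let
\[
S_r(v,j)=\{\text{copies in layers }0,\dots,r-1\text{ that have a port }(p,j)\text{ such that $p$ $2^r$-reaches }(v,j)\}.
\]
Let $c$ be a copy in layer $r\ge1$. The \emph{replacements} of its position $(p,j)$ are the copies $c'\in S_r(p,j)$ with $i(c')\ge i(c)$. The position is a port of $c$ if its replacements have mass at least $b_r$.
\end{definition}

\paragraph{Anchors.}
For each copy in a layer $r\ge1$, we select a sparse subset of its ports. Scan the ports $(p,j)$ by increasing $d(p)$, breaking ties by increasing $j$. If some previously selected port $(q,j')$ has $j'\le j$ and $d(p)-d(q)\le2^j$, assign $(p,j)$ to one such port. Otherwise select $(p,j)$ and assign it to itself. The selected ports are the \emph{anchors} of the copy. They lie at distinct vertices.

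\paragraph{Sampling and pruning.}
Sample each copy $c$ independently with probability $\min\{1,y_c\}$. The root copy is always sampled, and for every set $S$ of copies,
\begin{equation}\label{eq:miss}
\Pr[\text{no copy in $S$ is sampled}]\le e^{-y(S)}.
\end{equation}
An anchor is \emph{pruned} if one of its replacements is sampled, and it \emph{survives} otherwise. A pair $(c,q)$ is \emph{live} if $c$ is sampled and either $c$ is in layer $0$ and contains $q$, or $q$ is the vertex of a surviving anchor of $c$.

\paragraph{Building the subgraph.}
We use three procedures. The first two take a demand $(v,j)$, an index $r$, and a sampled copy $c\in S_r(v,j)$.

\begin{framed}
\noindent $\Find(v,j,r,c)$ returns a live pair.
\begin{enumerate}[nosep]
\item Take a port $(p,j)$ of $c$ such that $p$ $2^r$-reaches $(v,j)$. If $c$ is in layer $0$, return $(c,p)$.
\item Let $(q,j')$ be the anchor to which $(p,j)$ is assigned. If it survives, return $(c,q)$.
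\item Let $r'<r$ be the layer of $c$, and let $c'$ be a sampled replacement of this anchor. Return $\Find(q,j',r',c')$.
\end{enumerate}

\medskip\noindent $\Link(v,j,r,c)$ adds to $H$ a shortest path to $v$ from the vertex of the live pair $\Find(v,j,r,c)$.

\medskip\noindent $\Attach(v,j)$ takes a demand $(v,j)$ and does the following for $r=1,2,\dots$.
\begin{enumerate}[nosep]
\item If $(v,j+2^r)$ is trivial, add to $H$ a shortest path from $s$ to $v$, and stop.
\item Otherwise, if some $c\in S_r(v,j+2^r)$ is sampled, call $\Link(v,j+2^r,r,c)$ and stop.
\end{enumerate}
\end{framed}

The last value of $r$ is the \emph{stopping index} of $\Attach$. It is at most $R$, since $2^{j+2^R}\ge M2^j\ge d(v)$. Starting from the empty graph, we build $H$ as follows.

\begin{framed}
\begin{enumerate}[(A),leftmargin=*]
\item For each $u\in U$, call $\Attach(u,\ceil{\log(d(u)/M)})$.
\item For each sampled non-root copy $c$ in layer $0$, add its whole trunk and call $\Attach(p_1,i(c))$, where $p_1$ is its first vertex.
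\item For each sampled copy $c$ in a layer $r\ge1$, let $q_0$ be its first vertex, and let $(q_1,j_1),(q_2,j_2),\dots$ be its anchors in order of height. For each surviving anchor $(q_l,j_l)$:
\begin{itemize}[nosep]
\item add the part of the trunk from $q_{l-1}$ to $q_l$;
\item if $l=1$, call $\Attach(q_0,i(c))$;
\item if $l>1$ and the anchor $(q_{l-1},j_{l-1})$ is pruned, call $\Link(q_{l-1},j_{l-1},r,c')$ with a sampled replacement $c'$ of that anchor.
\end{itemize}
\end{enumerate}
\end{framed}

The number of copies and the range of scales that occur are polynomial in the input size. Ports can be computed layer by layer from Definition~\ref{def:port}, and $\Find$ has recursion depth at most $R$. So the algorithm runs in polynomial time.

\subsection{Weight Analysis}\label{ssec:weight}

\subsubsection{Structural Properties}

A \emph{$j$-cell} is an interval $[z2^j,(z+1)2^j)$ with $z\in\mathbb Z$. A vertex of a trunk is a \emph{$j$-marker} if no earlier vertex of the trunk has its height in the same $j$-cell. The \emph{multiplicity} $\mu(\rho;v,j)$ is the number of $j$-markers of $\rho$ that $2$-reach $(v,j)$ if $j\le i(\rho)$, and is $0$ otherwise.

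\begin{lemma}[structural property]\label{lem:struct}
There is a set $\Gamma$ of trunks such that
\begin{enumerate}[(1)]
\item every nontrivial demand $(v,j)$ has $\mu(\rho;v,j)\ge1$ for some $\rho\in\Gamma$;
\item $\sum_{\rho\in\Gamma}2^{i(\rho)}\le4\,\opt$;
\item every $\rho\in\Gamma$ has $0\le i(\rho)\le\ceil{\log\wts(G)}$ and satisfies Definition~\ref{def:trunk}(3) with $\eps$ in place of $3\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the long-path decomposition of $T^*$ (see, e.g.,~\cite{BF04}). Write $\pi(b)$ for the parent of $b$, and count $b$ among its own descendants. Every non-root vertex that has children selects a child whose subtree contains its farthest descendant in $T^*$. The selected edges partition $V\setminus\{s\}$ into downward paths. For such a path $P$, let $W(P)=\sum_{b\in P}\wts(\pi(b),b)$. Then $\sum_PW(P)=\opt$. Moreover, $W(P)\ge\dist_{T^*}(\pi(b),v)$ whenever $b\in P$ and $v$ is a descendant of $b$.

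Call a non-root vertex a \emph{record} if its height exceeds that of each of its proper ancestors. Consider the following candidates.
\begin{itemize}
\item For each path $P$, the sequence $\rho_P$ of records on $P$, with scale $\ceil{\log W(P)}$.
\item For each $b\ne s$, the one-vertex sequence $\langle a_b\rangle$, where $a_b$ is a descendant of $b$ of minimum height, with scale $\ceil{\log\wts(\pi(b),b)}$.
\end{itemize}
The values $2^i$ sum to at most $2\,\opt$ over each kind. Every nonempty candidate satisfies Definition~\ref{def:trunk}(1), and by~\eqref{eq:slack} it satisfies item (3) of the lemma. Let $\Gamma$ consist of the nonempty candidates that also satisfy Definition~\ref{def:trunk}(2). It remains to prove item (1).

Let $(v,j)$ be a nontrivial demand. It suffices to find a candidate of scale $i\ge j$ with a $j$-marker that $2$-reaches $(v,j)$. Indeed, the first vertex of such a candidate has height at most $d(v)\le M2^i$, so the candidate belongs to $\Gamma$.

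Let $b$ be the first vertex on the path from $s$ to $v$ in $T^*$ with $d(b)\ge d(v)-2^j$. Since $d(v)>2^j$, we have $b\ne s$. Also, $b$ is a record and $d(\pi(b))<d(v)-2^j$.

\emph{Case 1: $d(b)\le d(v)$.} The path $P$ containing $b$ has $W(P)\ge\dist_{T^*}(\pi(b),v)>2^j$, so the scale of $\rho_P$ is at least $j$. Let $p$ be the $j$-marker of $\rho_P$ in the $j$-cell of $d(b)$. Then $d(b)-2^j<d(p)\le d(b)$, which gives $0\le d(v)-d(p)\le2\cdot2^j$. Since $p$ is an ancestor of $v$, inequality~\eqref{eq:slack} gives $\sigma(p,v)\le\eps\,d(v)$.

\emph{Case 2: $d(b)>d(v)$.} Now $\wts(\pi(b),b)\ge d(b)-d(\pi(b))>2^j$, so the scale of $\langle a_b\rangle$ is at least $j$. For $u\in\{a_b,v\}$ we have $d(u)\le d(v)<d(b)$, and hence
\[
\dist_{T^*}(b,u)=\dist_{T^*}(s,u)-\dist_{T^*}(s,b)\le(1+\eps)d(u)-d(b)\le\eps\,d(v).
\]
Thus $\dist(a_b,v)\le2\eps\,d(v)\le2\cdot2^j$. This distance is the sum of the nonnegative numbers $d(v)-d(a_b)$ and $\sigma(a_b,v)$. So $a_b$ $2$-reaches $(v,j)$.
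\end{proof}

\subsubsection{Dynamic Programming and Multiplicities}\label{sssec:dp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $Z=\{0\}\cup\{(1+1/n)^t:t=0,1,2,\dots\}$. For each demand $(p_1,i)$ with $p_1\ne s$ and $0\le i\le\ceil{\log\wts(G)}$, build the following acyclic graph. Its states are the pairs $(p,z)\in V\times Z$ with $d(p_1)\le d(p)\le d(p_1)+2^i$ and $z\le3\eps\,d(p)$. The start state is $(p_1,0)$. There is an arc from state $(p,z)$ to state $(p',z')$ if $d(p')>d(p)$ and $z'$ is the smallest element of $Z$ that is at least $z+\sigma(p,p')$. These graphs have polynomial total size.

Slacks are integers, so $z+\sigma(p,p')$ is either $0$ or at least $1$, and each rounding increases it by a factor of at most $1+1/n$. Along a path from the start state, $z$ therefore lies between the accumulated slack and $(1+1/n)^n<3$ times that slack. It follows that every such path is a trunk of scale $i$. By Lemma~\ref{lem:struct}(3), every member of $\Gamma$ is such a path. Over all these paths $\rho$, consider the linear program
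\[
\min\sum_\rho2^{i(\rho)}x'_\rho\qquad\text{s.t.}\qquad\sum_\rho\mu(\rho;v,j)\,x'_\rho\ge1\ \text{ for all nontrivial }(v,j),\qquad x'\ge0 .
\]
By Lemma~\ref{lem:struct}, its value is at most $4\,\opt$.

The cost of $\rho$ depends only on the graph in which it lies. The first vertex is always a $j$-marker, and whether a later vertex is a $j$-marker depends only on the arc that enters it. So $\mu(\rho;v,j)$ is a sum of one term for the start state and one term for each arc. The program is therefore equivalent to a polynomial-size program whose variables describe flows that begin at start states and may end at any state. We solve that program and decompose the flows into polynomially many paths. These paths form $\mathcal P$, and we set $x=3x'$.

All vertices that $2$-reach $(v,j)$ have height in $[d(v)-2\cdot2^j,d(v)]$, and this interval meets at most three $j$-cells. Hence $\mu(\rho;v,j)\le3$. Also, $\mu(\rho;v,j)>0$ implies that $(v,j)$ hangs on $\rho$. So the trunks on which a nontrivial demand hangs have total $x$-value at least $1$.
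\end{proof}

\subsubsection{Lower Bounding the Mass of $S_r(v,j)$}

We now show that attaching only at ports leaves every demand with many options.

\begin{lemma}\label{lem:coverage}
For every demand $(v,j)$ and every $1\le r\le R$, we have $y(S_r(v,j))\ge k_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all demands simultaneously. Let $r=1$. If $(v,j)$ is trivial, then $S_1(v,j)$ contains the root copy. Otherwise $S_1(v,j)$ contains the layer-$0$ copy of every trunk on which $(v,j)$ hangs. By Lemma~\ref{lem:lp}, these copies have mass at least $\lambda_0=k_1$.

Suppose that the claim holds for some $r<R$. Let $S=S_r(v,j)$, and note that $S\subseteq S_{r+1}(v,j)$. We may assume that $S$ does not contain the root copy. For each $c=(\rho,r')\in S$, fix a port $(p_c,j)$ of $c$ such that $p_c$ $2^r$-reaches $(v,j)$. Then $(p_c,j)$ is also a position of $(\rho,r)$, the layer-$r$ copy of the same trunk. Call $c$ \emph{good} if this position is a port of $(\rho,r)$, and \emph{bad} otherwise.

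\emph{Case 1: the good copies have mass at least $b_r$.} The copies of a trunk $\rho$ in layers below $r$ have total mass $x_\rho\sum_{r'<r}\lambda_{r'}$. Since $b_r\ge1$, the trunks that have a good copy have total $x$-value at least $1/\sum_{r'<r}\lambda_{r'}$. Their layer-$r$ copies belong to $S_{r+1}(v,j)$. By the choice of $\lambda_r$, these copies have mass at least $k_{r+1}$.

\emph{Case 2: the good copies have mass less than $b_r$.} By induction, the set $B$ of bad copies has $y(B)>k_r-b_r>0$. Choose $c\in B$ of minimum scale, and let
\[
B'=\{c'\in S_r(p_c,j):i(c')<i(c)\}.
\]
Since $c$ is bad, the members of $S_r(p_c,j)$ of scale at least $i(c)$ have mass less than $b_r$. The induction hypothesis for the demand $(p_c,j)$ then gives $y(B')>k_r-b_r$. By Observation~\ref{obs:reach}(2), $B'\subseteq S_{r+1}(v,j)$. By the choice of $c$, the sets $B$ and $B'$ are disjoint. Hence
\[
y(S_{r+1}(v,j))\ge y(B)+y(B')>2(k_r-b_r)=k_{r+1}.\qedhere
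\]
\end{proof}

\subsubsection{Upper Bounding the Weight after Pruning}

We first show that the anchors are close to all ports, yet sparse enough for a trunk to pay for links into all of them.

\begin{lemma}\label{lem:anchor}
Let $c$ be a copy of scale $i$ in a layer $r\ge1$, with anchors $(q_1,j_1),(q_2,j_2),\dots$ in order of height.
\begin{enumerate}[(1)]
\item If a port $(p,j)$ is assigned to $(q_l,j_l)$, then $j_l\le j$ and $q_l$ $3$-reaches $(p,j)$.
\item $\sum_l2^{j_l}\le4\cdot2^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the selection rule gives $j_l\le j$ and $0\le d(p)-d(q_l)\le2^j$. Definition~\ref{def:trunk}(3) and the triangle inequality give $\sigma(q_l,p)\le3\eps\,d(p)$.

For (2), let $I_l=[\,d(q_l)-2^{j_l},\ d(q_l)-2^{j_l-1})$, and consider $l<l'$. If $j_l\le j_{l'}$, then $d(q_l)<d(q_{l'})-2^{j_{l'}}$, because $(q_{l'},j_{l'})$ was selected. If $j_l>j_{l'}$, then $d(q_l)-2^{j_l-1}\le d(q_{l'})-2^{j_{l'}}$. In both cases $I_l$ and $I_{l'}$ are disjoint. All these intervals lie within $2^i$ of the height of the first vertex of $c$. Their lengths $2^{j_l-1}$ therefore sum to at most $2\cdot2^i$.
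\end{proof}

\begin{lemma}\label{lem:find}
$\Find(v,j,r,c)$ returns a live pair $(c^*,q^*)$ such that $c^*$ is in a layer below $r$, $i(c^*)\ge i(c)$, and $q^*$ $(4\cdot2^r)$-reaches $(v,j)$. In particular, $\Link(v,j,r,c)$ adds weight at most $2^{r+3}\cdot2^j$.
\end{lemma}

\begin{proof}
We use induction on $r$. If the procedure returns in Step~1, the claim is immediate. Otherwise $c$ lies in a layer $r'$ with $1\le r'<r$, so $2^r\ge4$. By Lemma~\ref{lem:anchor}(1) and Observation~\ref{obs:reach}(2), we have $j'\le j$, and $q$ $(2^r+3)$-reaches $(v,j)$. This proves the claim if the procedure returns in Step~2.

In Step~3 we have $c'\in S_{r'}(q,j')$ and $i(c')\ge i(c)$. By induction, $c^*$ is in a layer below $r'$, its scale is at least $i(c')$, and $q^*$ $(4\cdot2^{r'})$-reaches $(q,j')$. Now apply Observation~\ref{obs:reach}(2), using $2^r+3+4\cdot2^{r'}\le4\cdot2^r$. The weight bound follows from Observation~\ref{obs:reach}(1).
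\end{proof}

\begin{lemma}\label{lem:attach}
For every demand $(v,j)$ there is a random variable $X_{v,j}$, determined by the sampling of the copies of scale greater than $j$, such that $\Attach(v,j)$ adds weight at most $2^jX_{v,j}$ and $\E[X_{v,j}^2]=O(1)$.
\end{lemma}

\begin{proof}
Let $r^*$ be the stopping index that $\Attach(v,j)$ has if it is called, and put $X_{v,j}=2^{r^*+3}\cdot2^{2^{r^*}}$. Every member of $S_r(v,j+2^r)$ has scale at least $j+2^r$, so $r^*$ depends only on copies of scale greater than $j$. The weight bound is immediate if the procedure stops at a trivial demand, and follows from Lemma~\ref{lem:find} otherwise.

For $2\le r\le R$, the event $r^*=r$ requires that no copy in $S_{r-1}(v,j+2^{r-1})$ is sampled. By Lemma~\ref{lem:coverage} and~\eqref{eq:miss}, this has probability at most $e^{-k_{r-1}}\le e^{-4\cdot2^r}$. Hence
\[
\E[X_{v,j}^2]\le2^{12}+\sum_{r\ge2}4^{r+3}\,(4e^{-4})^{2^r}=O(1).\qedhere
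\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prune}(2)]
By Lemma~\ref{lem:attach}, Step~(A) adds expected weight $O(\sum_{u\in U}d(u)/M)$.

Now let $c$ be a non-root copy with scale $i$ and first vertex $p_1$, and put $X=X_{p_1,i}$. This variable is independent of whether $c$ is sampled. If $c$ is in layer $0$, then by~\eqref{eq:trunk} it contributes expected weight at most $y_c2^i(5+\E[X])=O(y_c2^i)$ in Step~(B).

Suppose that $c$ is in a layer $r\ge1$. If it has no anchors, it contributes nothing. Otherwise let $A_l$ be the event that no replacement of its $l$-th anchor is sampled. Anchors are ports, so $\Pr[A_l]\le e^{-b_r}$ by~\eqref{eq:miss}. Let $w_l$ be the total weight of the shortest paths that make up the trunk from $q_{l-1}$ to $q_l$. If $c$ is sampled, then by Lemmas~\ref{lem:find} and~\ref{lem:attach} its contribution in Step~(C) is at most
\[
Y=\sum_{l\ge1}\mathbf 1[A_l]\,w_l+\sum_{l\ge2}\mathbf 1[A_l]\,2^{r+3}\,2^{j_{l-1}}+\mathbf 1[A_1]\,2^iX .
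\]
The events $A_l$ concern only lower layers, so $Y$ is independent of whether $c$ is sampled. We bound the first sum by~\eqref{eq:trunk}, the second by Lemma~\ref{lem:anchor}(2), and the last term by the Cauchy--Schwarz inequality:
\[
\E[Y]\le2^i\Bigl(5e^{-b_r}+2^{r+5}e^{-b_r}+\sqrt{e^{-b_r}\,\E[X^2]}\Bigr)=O\bigl(2^i\cdot2^re^{-b_r/2}\bigr).
\]
The copy $c=(\rho,r)$ is sampled with probability at most $\lambda_rx_\rho$. Summing over all copies, Steps~(B) and~(C) add expected weight at most
\[
O\Bigl(\lambda_0+\sum_{r\ge1}\lambda_r\,2^re^{-1.5^r}\Bigr)\cdot\sum_{\rho\in\mathcal P}x_\rho2^{i(\rho)} .
\]
The series converges to an absolute constant, since $\lambda_r=2^{O(r^2)}$. The last factor is at most $12\,\opt$ by Lemma~\ref{lem:lp}.
\end{proof}

\subsection{Stretch Analysis}\label{ssec:stretch}

\begin{proof}[Proof of Theorem~\ref{thm:prune}(1)]
A \emph{connector} is a path added by $\Link$ or $\Attach$. Its \emph{index} is the value of $r$ with which it was added. Every connector starts at a live pair; for a direct path from $s$, this is the root copy together with $s$. By Lemma~\ref{lem:find}, a connector of index $r$ from $(c,q)$ to $v$ satisfies
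\begin{equation}\label{eq:connector}
c\text{ is in a layer below }r,\qquad d(q)\le d(v),\qquad\sigma(q,v)\le4\cdot2^r\eps\,d(v).
\end{equation}

Fix $u\in U$. We trace a walk in $H$ backward from $u$, beginning with the connector added for $u$ in Step~(A). Suppose that the current connector starts at the live pair $(c,q)$.
\begin{itemize}
\item If $c$ is the root copy, we have reached $s$, and we stop.
\item If $c$ is any other copy in layer $0$, we follow its trunk back to the first vertex. There we take the connector added by $\Attach$ in Step~(B).
\item If $c$ is in a layer $r\ge1$, then $q=q_l$ for a surviving anchor. Let $l'\ge1$ be minimal such that the anchors $l',\dots,l$ all survive. Step~(C) added the trunk from $q_{l'-1}$ to $q_l$, as well as a connector into $q_{l'-1}$, and we follow both. If $l'=1$, this connector comes from $\Attach$. Otherwise it has index $r$, and by Lemma~\ref{lem:find} it starts on a copy of scale at least $i(c)$.
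\end{itemize}
The heights of the endpoints of connectors and trunk parts never increase along this backward walk, so they are all at most $d(u)$. By~\eqref{eq:connector} and Definition~\ref{def:trunk}(3), a connector of index $r$ and the trunk part traced after it have total slack at most $(4\cdot2^r+3)\,\eps\,d(u)\le6\cdot2^r\eps\,d(u)$.

Divide the walk into \emph{phases}, starting a new phase at each connector that comes from a call of $\Attach$. Suppose that phase $t$ starts with a call $\Attach(v_t,i_t)$ with stopping index $r_t$. By~\eqref{eq:connector}, the indices of the connectors strictly decrease within a phase. So the phase is finite, and its total slack is at most $12\cdot2^{r_t}\eps\,d(u)$.

Suppose that phase $t$ does not end at $s$. Then the demand $(v_t,i_t+2^{r_t})$ is nontrivial, so
\[
2^{i_t+2^{r_t}}<d(v_t)\le d(u)\le M2^{i_1}.
\]
Moreover, every copy visited in this phase has scale at least $i_t+2^{r_t}$, and therefore $i_{t+1}\ge i_t+2^{r_t}$. Together these facts give $2^{r_1}+\dots+2^{r_t}<\log M$. In particular, some phase ends at $s$. This last phase has $2^{r_t}\le2^R<2\log M$.

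The walk thus joins $s$ to $u$ in $H$ with total slack at most $12\cdot3\log M\cdot\eps\,d(u)$. Its weight is $d(u)$ plus its total slack.
\end{proof}

\section{Hardness for Shallow-Light Trees}\label{sec:hardness}

We prove Theorem~\ref{thm:lower} by composing a set cover instance with itself, scaling the weights so that every level has the same total weight. This is a familiar method of gap amplification; see, e.g.,~\cite{HK03}. We use the following consequence of the hardness theorem of Feige, Lov\'asz and Tetali~\cite{FLT04}, which is based on Feige's reduction~\cite{Fei98}.

\begin{theorem}[\cite{Fei98,FLT04}]\label{thm:setcover}
For every constant $g\ge1$ there is a constant $\delta\in(0,1)$ for which the following is NP-hard. Given a universe $\Omega$, a family $\mathcal S$ of subsets of $\Omega$ and an integer $k\ge1$, distinguish between these cases:
\begin{itemize}[nosep]
\item \textup{(Yes)} some $k$ sets cover $\Omega$;
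\item \textup{(No)} every choice of at most $gk$ sets leaves at least $\delta|\Omega|$ elements uncovered.
\end{itemize}
\end{theorem}

\paragraph{Reduction.}
Take such an instance with $g=4\alpha$. We may assume that $m=|\Omega|\ge2$ and that every element lies in some set. Let $N=m+|\mathcal S|$, and let $D\ge1$ be an integer parameter.

The graph has a \emph{hub} for each string $x$ over $\Omega$ of length $|x|\le D$. The root is the empty string. It also has a \emph{set vertex} $(x,S)$ for each hub $x$ with $|x|<D$ and each $S\in\mathcal S$. The number of vertices satisfies $m^D\le n\le N^{O(D)}$. Put $L=Dnm^D$ and $\eps=1/L$. Then $n\le1/\eps\le n^3$ and $M=n$. For each hub $x$ with $|x|<D$, add
\begin{itemize}[nosep]
\item a \emph{long edge} of weight $L/m^{|x|}$ from $x$ to each $(x,S)$;
\item a \emph{cross edge} of weight $1$ between $(x,S)$ and $(x,S')$, for all $S\ne S'$;
\item a \emph{leg} of weight $D$ from $(x,S)$ to the hub $xa$, for each $a\in S$.
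\end{itemize}

Hubs and set vertices form alternating levels, and all edges between two consecutive levels have the same weight, which is at least $D$. Every non-root vertex has a neighbor in the previous level. Hence the vertices of a level all have the same height. Every non-root height lies between $L$ and $2L+D^2\le3L$. The weight of a path from $s$ to $v$ exceeds $d(v)$ by the number of its cross edges, plus twice the weight of the edges that it traverses toward the root.

\begin{lemma}\label{lem:yes}
In the Yes case, $\opt\le2DkL$.
\end{lemma}

\begin{proof}
Fix a cover by $k$ sets. At each hub $x$ with $|x|<D$, take the long edges to these sets. Join each hub $xa$ by a leg to one of these set vertices. Join every other set vertex $(x,S)$ to one of them by a cross edge. In the resulting spanning tree, the path to any $v\ne s$ has weight at most $d(v)+1\le(1+\eps)d(v)$. The long edges have total weight $DkL$, and all other edges have total weight at most $nD\le L$.
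\end{proof}

\begin{lemma}\label{lem:no}
In the No case, if $K<\delta D/6$, then every spanning tree of root-stretch $1+K\eps$ has weight greater than $2\alpha DkL$.
\end{lemma}

\begin{proof}
Suppose that $T$ has root-stretch $1+K\eps$ and weight at most $2\alpha DkL$. The path from $s$ to any $v$ in $T$ exceeds $d(v)$ by at most $K\eps\cdot3L<\delta D/2$. So it traverses no edge toward the root, and it has fewer than $\delta D/2$ cross edges.

Let $B_x$ be the family of sets $S$ whose long edge at $x$ belongs to $T$. Choose a uniformly random string $z=a_1\cdots a_D$, and let $x_t$ be its prefix of length $t$. The long edges of $T$ have total weight $L\sum_{t<D}\E|B_{x_t}|$. By Markov's inequality,
\[
\sum_{t<D}\Pr\bigl[\,|B_{x_t}|>4\alpha k\,\bigr]\le\frac{2\alpha Dk}{4\alpha k}=\frac D2 .
\]
Conditioned on any $x_t$ with $|B_{x_t}|\le4\alpha k$, the element $a_{t+1}$ is left uncovered by $B_{x_t}$ with probability at least $\delta$. So for some string $z$, there are at least $\delta D/2$ indices $t$ such that $B_{x_t}$ does not cover $a_{t+1}$.

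The path from $s$ to this $z$ in $T$ never moves toward the root, so it visits $x_0,x_1,\dots,x_D$ in order. It leaves $x_t$ through a set in $B_{x_t}$, and it enters $x_{t+1}$ from a set that contains $a_{t+1}$. At each of the indices above, these two sets differ, so the path uses a cross edge. This gives at least $\delta D/2$ cross edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $K<\delta D/6$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a tree of root-stretch $1+K\eps$ and weight at most $\alpha\cdot\opt$ has weight at most $2\alpha DkL$ in the Yes case, and larger weight in the No case.

If $K$ is a constant, choose a constant $D>6K/\delta$. The graph then has polynomial size, which proves (1).

For (2), fix $\gamma>0$ and let $D=\ceil{N^\gamma}$. Then $D\le\log M=O(D\log N)$, and so $\log\log M\ge\gamma\log N$. Hence $K=o(\log M/\log\log M)=o(D)$, and $K<\delta D/6$ for large $N$. The assumed algorithm then solves the problem of Theorem~\ref{thm:setcover} in randomized time $2^{O(N^\gamma\log N)}$. Since that problem is NP-hard and $\gamma$ is arbitrary, (2) follows.
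\end{proof}

\end{document}
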